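# Non-degenerate potentials on quivers of finite mutation type: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss, Labardini-Fragoso and Schröer determined the representation type of Jacobian algebras of non-degenerate potentials, and proved that most quivers of finite mutation type have only one such potential. We complete the classification of these potentials over $\mathbb C$ by settling the remaining cases: once-punctured closed surfaces, including the Markov quiver, and the quiver $X_7$. The Markov quiver carries families of inequivalent non-degenerate potentials of arbitrarily large dimension. The quiver $X_7$ carries exactly two up to weak right equivalence, which proves a conjecture of those authors over $\mathbb C$. We also remove the non-degeneracy hypothesis from their wildness theorem.

## 1. Introduction

We work over $\mathbb C$. Quivers are finite and connected, without loops or 2-cycles. For quivers with potential and their mutations we follow [DWZ]. We write $\mathcal P(Q,W)$ for the Jacobian algebra and $\sim$ for right equivalence. Potentials $W,W'$ are *weakly right equivalent* if $W\sim tW'$ for some $t\in\mathbb C^*$. A potential is *non-degenerate* if no sequence of mutations produces a 2-cycle.

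By [FST], a quiver of finite mutation type either comes from a triangulated surface or is mutation equivalent to one of $E_m,\widetilde E_m,E_m^{(1,1)}$ ($m=6,7,8$), $K_m$ ($m\ge3$), $X_6$, $X_7$. The quiver of the once-punctured closed torus is the *Markov quiver* $T_1$. The quiver of the torus with one boundary component and one marked point is denoted $T_2$.

For a triangulated once-punctured closed surface, let $T$ be the sum of the 3-cycles given by the triangles. Let $G$ be the cycle around the puncture.

### Previous results

**Representation type.** By [GLS, Theorem 1.2], every non-degenerate potential has a wild Jacobian algebra if $Q$ is of infinite mutation type or is mutation equivalent to $X_6$, $X_7$ or $K_m$ ($m\ge3$). On $T_1$ and $T_2$, both tame and wild algebras occur. For all other $Q$, every non-degenerate potential has a tame Jacobian algebra.

**Uniqueness.** By [GLS, Theorem 1.4 and §9], and by [GLM] for twice-punctured surfaces, a quiver of finite mutation type has only one non-degenerate potential up to weak right equivalence, with four exceptions. Two of these, $T_2$ and the four-punctured sphere, are classified in [GLS]. For the other two, the following was known.

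- *Once-punctured closed surfaces.* The potentials $T+cG^n$ are non-degenerate and give infinitely many classes [L1], [GLM]. In genus at least two, on a triangulation without double arrows, every non-degenerate potential is right equivalent to a series $T+\sum c_nG^n$ [GLM, §2]. For $T_1$, Geuenich determined the cubic parts of the non-degenerate potentials (see [GLS, §9.6]).
- *The quiver $X_7$.* It is conjectured in [GLS, §9.5.1] that there are at least two right equivalence classes. Ladkani [L2] constructed non-degenerate potentials over every field, and proved the analogue of the conjecture in characteristic 2.

### New results

**Theorem 1.** *Consider any triangulation of a once-punctured closed surface of genus at least two. The potentials*
$$T,\qquad T+cG^n\quad(n\ge1,\ c\in\mathbb C^*)$$
*form a complete, irredundant list of the non-degenerate potentials up to right equivalence. Up to weak right equivalence the list is $T$ and $T+G^n$ ($n\ge1$).*

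The Markov quiver has arrows $x_i,y_i:i\to i+1$ for $i\in\mathbb Z/3$. Here $T=x_0x_1x_2+y_0y_1y_2$ and $G=x_0y_1x_2y_0x_1y_2$. Put $x=\sum x_i$ and $y=\sum y_i$. For $F\in u^2\mathbb C[[u]]$ define
$$M_F=xy^2+F(x^3).$$
If $F\neq0$, let $r$ be the least exponent in $F$, and let $s$ be the least even exponent ($s=\infty$ if there is none). Put
$$D(F)=\{r+j:\ j\ge1,\ \text{and } j \text{ is even or } j>s\},\qquad D(0)=\varnothing .$$
Call $F$ *reduced* if none of its exponents lies in $D(F)$. A reduced series is a polynomial.

**Theorem 2.** *A potential on the Markov quiver is non-degenerate if and only if it is right equivalent to one of the following:*

1. *$T$ or $T+cG^n$, with $n\ge1$ and $c\in\mathbb C^*$;*
2. *$M_F$, with $F$ reduced.*

*The only right equivalences within this list are $M_{F(u)}\sim M_{F(\lambda u)}$ for $\lambda\in\mathbb C^*$. Weak right equivalence further identifies exactly the different values of $c$, and $F$ with $tF$ for $t\in\mathbb C^*$. The Jacobian algebra is tame in case 1 and wild in case 2.*

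For example, the polynomials
$$u^{2m}+u^{2m+1}+c_2u^{2m+3}+\dots+c_mu^{4m-1},\qquad (c_2,\dots,c_m)\in\mathbb C^{m-1},$$
give potentials that are pairwise not weakly right equivalent. Their Jacobian algebras are nevertheless isomorphic (Proposition 4.4).

The quiver $X_7$ has arrows $\alpha_i:0\to i'$, $\ \beta_i,\delta_i:i'\to i''$ and $\gamma_i:i''\to0$ for $i=1,2,3$. Put $B_i=\alpha_i\beta_i\gamma_i$ and $\Delta_i=\alpha_i\delta_i\gamma_i$. For $c\in\mathbb C$ let
$$W_c=B_1+B_2+B_3+\Delta_1\Delta_2+\Delta_2\Delta_3+\Delta_3\Delta_1+c\,\Delta_1\Delta_2\Delta_3 .$$
These potentials are non-degenerate by [L2, Theorem 1].

**Theorem 3.** *Every non-degenerate potential on $X_7$ is right equivalent to some $W_c$, and $W_c\sim W_{c'}$ if and only if $c'=\pm c$. There are exactly two weak right equivalence classes, those of $W_0$ and $W_1$. Their Jacobian algebras are not isomorphic.*

The next result passes from weak right equivalence to right equivalence for the other closed surfaces.

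**Theorem 4.** *Let $W$ be a non-degenerate potential for a closed surface of genus $g$ with $p\ge2$ punctures ($p\ge5$ if $g=0$). Then $tW\sim W$ if and only if $t^{4g-4+p}=1$.*

This completes the classification for all quivers of finite mutation type. In the table, the bold entries are new and the others are from [GLS] and [GLM].

| Mutation class | Right equivalence classes | Weak classes |
|---|---|---|
| Surfaces with boundary except $T_2$; types $E$; $K_m$; $X_6$ | one | one |
| $T_2$ | two | two |
| Four-punctured sphere | $\mathbb C\setminus\{0,1\}$ | $\mathbb C\setminus\{0,1\}$ |
| Other closed surfaces, $p\ge2$ | **one for each point of** $\mathbb C^*$ | one |
| Closed surfaces, $p=1$, $g\ge2$ | **Theorem 1** | **Theorem 1** |
| $T_1$ | **Theorem 2** | **Theorem 2** |
| $X_7$ | **one for each point of** $\mathbb C/\{\pm1\}$ | **two** |

Finally, a short semicontinuity argument extends [GLS, Theorem 1.2] to arbitrary potentials.

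**Theorem 5.** *If $Q$ is of infinite mutation type, or is mutation equivalent to $X_6$, $X_7$ or $K_m$ ($m\ge3$), then $\mathcal P(Q,W)$ is wild for every potential $W$, degenerate or not. These are therefore exactly the quivers with no tame Jacobian algebra.*

We use two standard facts throughout.

- **(F1)** Mutation induces bijections on right equivalence classes of non-degenerate potentials, and these commute with scaling the potential ([DWZ, §5], [GLS, §8.2]).
- **(F2)** If a full subquiver is an oriented cycle, then that cycle appears in every non-degenerate potential [GLS, Proposition 2.4].

## 2. A normal form lemma

Paths are composed from left to right. Let $A$ be the completed path algebra and $\mathfrak m$ its arrow ideal. Let $\mathrm{Pot}$ be the space of potentials modulo cyclic equivalence, and let $J(W)\subset A$ be the closed Jacobian ideal. The map $\operatorname{tr}:\mathfrak m\to\mathrm{Pot}$ sends a cycle to its rotation class and every other path to zero. We omit it when no confusion can arise.

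Automorphisms of $A$ are continuous and fix the vertices unless stated otherwise. Derivations are continuous and kill the vertices. A derivation $\xi$ acts on potentials by
$$\xi W=\sum_a\operatorname{tr}\big(\xi(a)\,\partial_aW\big).\tag{1}$$

Give each arrow a positive integer weight. Then $A=\prod A_d$ and $\mathrm{Pot}=\prod\mathrm{Pot}_d$, with finite-dimensional factors. Write $\operatorname{in}(v)$ for the lowest non-zero component of $v$.

Let $\mathfrak u$ be the space of derivations with $\xi(a)\in A_{>\operatorname{wt}a}$ for all arrows $a$. Let $U$ be the group of automorphisms with $\varphi(a)-a\in A_{>\operatorname{wt}a}$ for all $a$. The exponential map $\mathfrak u\to U$ is bijective. Define $L(W)=\bigoplus_d L(W)_d$ by
$$L(W)_d=\{v\in\mathrm{Pot}_d:\ \xi W\in v+\mathrm{Pot}_{>d}\text{ for some }\xi\in\mathfrak u\}.$$

The next lemma adapts the method of complete transversals from singularity theory [BKP]. Related tangent-space methods for potentials appear in [HZ].

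**Lemma 2.1.** *Let $W\ne0$ be a potential.*

(a) *If $W'\in UW$, then $L(W')=L(W)$.*

(b) *If $W'\in UW$ and $W'\ne W$, then $\operatorname{in}(W'-W)\in L(W)$.*

(c) *$L(W)$ contains each homogeneous element of $\operatorname{tr}J(\operatorname{in}W)$ whose weight exceeds that of $\operatorname{in}W$.*

(d) *Suppose that subspaces $N_d$ satisfy $L(W)_d+N_d=\mathrm{Pot}_d$ for all $d>e$. Then $UW$ contains a potential $V$ that agrees with $W$ in weights at most $e$ and has its weight $d$ component in $N_d$ for all $d>e$.*

(e) *Suppose an automorphism $\varphi$ is filtered, meaning that $\varphi(a)\in A_{\ge\operatorname{wt}a}$ for all arrows $a$. Then $\varphi=\psi\varphi_0$, where $\psi\in U$ and $\varphi_0$ preserves weights.*

*Proof.* (a) For $\varphi\in U$ we have $\xi(\varphi W)=\varphi((\varphi^{-1}\xi\varphi)W)$. Conjugation by $\varphi$ preserves $\mathfrak u$, and $\varphi$ preserves initial forms.

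(b) If $W'=\exp(\xi)W$, then $W'-W=\xi W+\frac12\xi(\xi W)+\cdots$. This has the same initial form as $\xi W$.

(c) Such an element has the form $\sum\operatorname{tr}(v_a\,\partial_a\operatorname{in}W)$, where $v_a$ is homogeneous, parallel to $a$, and of greater weight than $a$. Take $\xi(a)=v_a$ in (1).

(d) Start with $V^{(e)}=W$. Write the weight $d$ component of $V^{(d-1)}$ as $l+n$, with $l\in L(W)_d$ and $n\in N_d$. By (a), some $\xi\in\mathfrak u$ satisfies $\xi V^{(d-1)}\in l+\mathrm{Pot}_{>d}$. Put $V^{(d)}=\exp(-\xi)V^{(d-1)}$. This subtracts $l$ and otherwise changes only weights above $d$. The sequence converges to a potential $V$ of the required form.

It remains to show that $V\in UW$. Let $U_d$ be the algebraic group induced by $U$ on $A/A_{>d}$. Let $Z_d\subset U_d$ consist of the elements taking $W$ to $V$ modulo $\mathrm{Pot}_{>d}$. It is non-empty, so it is a coset of a closed subgroup.

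For fixed $k$, the images of the $Z_d$ ($d\ge k$) in $U_k$ form a descending chain of closed cosets. The chain stabilizes at a non-empty set $Z'_k$, and the maps $Z'_{k+1}\to Z'_k$ are surjective. A compatible sequence of elements gives $\varphi\in U$ with $\varphi W=V$.

(e) The map $\varphi$ induces a surjection, hence a bijection, on each finite-dimensional space $A/A_{>d}$. Its associated graded map $\varphi_0$ is therefore an automorphism, and $\varphi\varphi_0^{-1}\in U$. ∎

## 3. Closed surfaces

In this section all arrows have weight one, so every automorphism is filtered.

Take a triangulation of a closed surface in which all punctures have valency at least three. The arrows correspond to the corners of the triangles. Exactly two arrows can follow a given arrow $a$: the next arrow $f(a)$ in its triangle, and the next arrow around its puncture. Call a path $a\,f(a)$ a *turn*.

Let $T_\triangle$ be the 3-cycle of a triangle $\triangle$, and put $T=\sum T_\triangle$. Let $G_q$ be the cycle around a puncture $q$. Each arrow occurs exactly once in $T$ and exactly once in $\sum G_q$.

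The cyclic derivatives of $T$ are the turns. Hence $\operatorname{tr}J(T)$ is the closed span of the cycles that contain a turn after some rotation. The remaining cycles are the powers of the $G_q$.

**Lemma 3.1.** *Let $W=\sum t_\triangle T_\triangle+\sum c_qG_q^{n_q}$ and $\xi\in\mathfrak u$. Then no $T_\triangle$ appears in $\xi W$, and no $G_q^k$ with $k\le n_q$ appears in $\xi W$.*

*Proof.* All cycles in $\xi W$ have length at least four, which excludes $T_\triangle$. Cycles in $\xi T_\triangle$ contain a turn. Cycles in $\xi(G_{q'}^{n_{q'}})$ with $q'\ne q$ contain an arrow that is not in $G_q$. Cycles in $\xi(G_q^{n_q})$ are longer than $G_q^{n_q}$. ∎

**Proposition 3.2.** *For a once-punctured closed surface of genus $g\ge1$, each potential with cubic part $T$ lies in the $U$-orbit of exactly one of $T$ and $T+cG^n$ ($n\ge1$, $c\ne0$).*

*Proof.* The cycle $G$ has length $N=12g-6$. By Lemma 2.1(c),(d), we may assume $W=T+\sum c_kG^k$. Suppose $W\neq T$, and let $n$ be least with $c_n\ne0$. We claim that $G^k\in L(W)$ for every $k>n$.

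Choose an arrow $b$ and put $a=f(b)$. Let $C$ be the rotation of $G$ that begins with $a$. Define $\xi\in\mathfrak u$ by
$$\xi(a)=C^{k-n}a,\qquad \xi(b)=-b\,C^{k-n},$$
and by zero on the other arrows. The two contributions to $\xi(b\,a\,f(a))$ cancel, so $\xi T=0$.

Moreover $\xi(G^n)=n(G^k-v)$, where $v$ is a cycle of length $kN$ containing the turn $ba$. Thus $\operatorname{in}(\xi W)=nc_n(G^k-v)$. Since $v\in L(W)$, the claim follows.

So $L(W)_d=\mathrm{Pot}_d$ for all $d>nN$. Lemma 2.1(d) now gives $T+c_nG^n\in UW$.

Given two distinct potentials in the list, one of them is $W=T+cG^n$ and their difference has initial form a non-zero multiple of $G^n$. By Lemma 3.1, $G^n\notin L(W)$. By Lemma 2.1(b), their orbits differ. ∎

**Proof of Theorem 1.** By [GLM, Theorem 1.2], for every $c\in\mathbb C$, mutation takes $T+cG^n$ to the potential $T+cG^n$ of the flipped triangulation. These potentials are therefore non-degenerate. Any two triangulations are related by flips, so by (F1) it suffices to treat one triangulation.

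Choose a triangulation without double arrows [GLS, §7.4]. Its only 3-cycles are the $T_\triangle$. They all appear in a non-degenerate potential, by (F2). After rescaling arrows the cubic part is $T$, and Proposition 3.2 shows that the list is complete.

Let $\varphi=\psi\varphi_0$ be a right equivalence between two listed potentials. Then $\varphi_0$ rescales arrows and fixes $T$, so the product of the scalars on each triangle is 1. Hence $\varphi_0$ fixes $G$. By Proposition 3.2 the two potentials are equal.

Finally, scaling all arrows by $t^{-1/3}$ gives
$$t(T+cG^n)\sim T+t^{\,1-n(4g-2)}c\,G^n.\tag{2}$$
The exponent is non-zero, which gives the weak classification. ∎

**Proof of Theorem 4.** Choose a triangulation without double arrows and with all valencies at least three. For a sphere take a simplicial triangulation; for $g\geq1$ see [GLM, §2]. For
$$W=\sum t_\triangle T_\triangle+\sum c_qG_q$$
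with all coefficients non-zero, put $I(W)=\prod c_q/\prod t_\triangle$.

Rescaling one arrow multiplies one $t_\triangle$ and one $c_q$ by the same scalar, so it preserves $I$. The bipartite graph of triangles and punctures, with the corners as edges, is connected. By rescaling along a spanning tree we can make all coefficients but a chosen one equal to 1. Thus potentials of this form with equal $I$ are right equivalent.

Conversely, suppose $\psi\varphi_0W=W'$ with $W,W'$ of this form. Then $\varphi_0$ is a rescaling, and Lemmas 2.1(b) and 3.1 force $W'=\varphi_0W$. So $I(W')=I(W)$.

Labardini-Fragoso's potential $S=T+\sum G_q$ is non-degenerate [GLS, §§8.1, 8.3]. By weak uniqueness, every non-degenerate potential is right equivalent to a multiple of $S$. There are $4g-4+2p$ triangles, so $I(tS)=t^{-(4g-4+p)}$. The theorem follows, using (F1). ∎

## 4. The Markov quiver

### 4.1. The cubic part

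Let $E_i$ be the span of $x_i,y_i$. The cubic part of a potential is a tensor $w\in E_0\otimes E_1\otimes E_2$. The following result is Geuenich's; we include a proof.

**Lemma 4.1.** *A potential is non-degenerate if and only if a linear change of arrows takes its cubic part to $T$ or to $xy^2$.*

*Proof.* Call $w$ *concise* if all three contractions $E_i^*\to E_{i+1}\otimes E_{i+2}$ are injective. Let $\Pi\subset E_0\otimes E_1$ be the image of $E_2^*$. Conciseness means that $\Pi$ is a plane not of the form $v\otimes E_1$ or $E_0\otimes v$. Equivalently, $\Pi$ is a plane on which the determinant is a non-zero quadratic form.

If this form has rank two, then $\Pi=\langle x_0x_1,y_0y_1\rangle$ in suitable bases. If it has rank one, then $\Pi=\langle y_0y_1,\,x_0y_1+y_0x_1\rangle$ in suitable bases. These cases give $T$ and $xy^2$.

Mutation at vertex 1 is free of 2-cycles exactly when $\dim\Pi=2$. By symmetry, non-degeneracy implies conciseness.

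Conversely, let $w$ be concise. Choose a basis $\pi_1,\dots,\pi_4$ of $E_0\otimes E_1$ with $w=\pi_1x_2+\pi_2y_2$. Let $\pi_k^*$ be the dual basis of $E_1^*\otimes E_0^*$. The premutation at 1 is
$$\pi_1x_2+\pi_2y_2+\sum_k\pi_k\pi_k^*+(\text{terms of length}\ge4).$$
Substitute $x_2\mapsto x_2-\pi_1^*$ and $y_2\mapsto y_2-\pi_2^*$. The rest of the reduction affects only lengths at least four. So the mutated potential has cubic part $\pi_3\pi_3^*+\pi_4\pi_4^*$, whose plane is $\Pi^\perp$. This plane has one of the two excluded forms only if $\Pi$ does. Thus mutation preserves conciseness, and the potential is non-degenerate. ∎

Contract $w$ with $\ell\in E_i^*$ and take the determinant. The result is $\ell(x_i)\ell(y_i)$ for $T$, and $-\ell(y_i)^2$ for $xy^2$. This has three consequences.

- The tensors $T$ and $xy^2$ are inequivalent.
- A linear automorphism fixing $xy^2$ preserves each line $\mathbb Cy_i$.
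- A linear automorphism fixing $T$ permutes each pair of lines $\mathbb Cx_i,\mathbb Cy_i$. It is therefore a rescaling with product 1 on each triangle, possibly followed by the swap $x\leftrightarrow y$. In particular it fixes $G$.

The last statement, Proposition 3.2 and (2) give the classification in case 1 of Theorem 2.

### 4.2. Potentials with cubic part $xy^2$

Give $x_i$ weight 1 and $y_i$ weight 2. Non-cubic cycles have length at least six. So every potential with cubic part $xy^2$ has initial form $xy^2$, of weight five.

Let $K\subset\mathrm{Pot}$ be the trace of the closed ideal $(xy+yx)$. Write $\equiv$ for congruence modulo $K$.

**Lemma 4.2.** *The space $\mathrm{Pot}/K$ has a topological basis consisting of those $\operatorname{tr}(x^ay^b)$ for which $a+b$ is a positive multiple of 3 and either $ab=0$ or $a,b$ are both even. All other $\operatorname{tr}(x^ay^b)$ lie in $K$. Moreover $\operatorname{tr}(e_ix^ay^b)\equiv\frac13\operatorname{tr}(x^ay^b)$.*

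*Proof.* The paths $e_ix^ay^b$ form a topological basis of $A/(xy+yx)$. They are cycles exactly when $3\mid a+b$. Fix such $a,b$ and put $m_i=e_ix^ay^b$. Commutators with arrows impose exactly the relations
$$m_i=(-1)^bm_{i+1}\ \text{ if }a>0,\qquad m_i=(-1)^am_{i+1}\ \text{ if }b>0 .$$
Since $i\in\mathbb Z/3$, a minus sign forces every $m_i$ to vanish. Otherwise the relations just identify the three $m_i$. ∎

The ideal $J(xy^2)$ is generated by $y^2$ and $xy+yx$. By Lemma 4.2, its trace contains every cycle involving some $y_i$. Hence, for any $W$ with cubic part $xy^2$, the space $L(W)$ contains all such cycles of weight above five. By Lemma 2.1(d), $W$ is in the $U$-orbit of some $M_F$.

It remains to decide which powers of $x$ can be removed.

**Proposition 4.3.** *We have $\operatorname{tr}(x^{3k})\in L(M_F)$ if and only if $k\in D(F)$.*

*Proof.* Put $P=\frac{d}{dx}F(x^3)$. Write $P=P_0+P_1$, with $P_0$ even and $P_1$ odd in $x$. The orders of $P$ and $P_1$ are $3r-1$ and $3s-1$. All exponents in $P$ are at least 5 and congruent to 2 modulo 3. Formula (1) becomes
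$$\xi M_F=\operatorname{tr}\big(\xi(x)(y^2+P)\big)+\operatorname{tr}\big(\xi(y)(xy+yx)\big).\tag{3}$$
For $\xi\in\mathfrak u$, the choice of $\xi(y)$ makes the second summand an arbitrary element of $K$ of weight above five. We may therefore compute modulo $K$.

*Sufficiency.* Let $k=r+j\in D(F)$. If $j$ is even, take $\xi(x)=x^{3j+1}$. Since $3j+1$ is odd, Lemma 4.2 gives $\xi M_F\equiv\operatorname{tr}(x^{3j+1}P)$.

If $j$ is odd and $j>s$, put $a=3(j-s)+2$, which is odd. Take $\xi(x)=x^a(P_1-y^2)$. Then
$$\xi M_F\equiv\operatorname{tr}\big(x^aP_1P-x^aP_0y^2-x^ay^4\big)\equiv\operatorname{tr}(x^aP_1P).$$
In both cases we obtain a series in $x$ of order exactly $3k$.

*Necessity.* Define a continuous linear map $\Theta:\mathrm{Pot}/K\to\mathbb C[[x]]$ on the basis of Lemma 4.2 by
$$\Theta(x^a)=x^a,\qquad \Theta(x^ay^{2l})=(-1)^lx^aPP_0^{\,l-1}\quad(a\text{ even},\ l\ge1),\qquad \Theta(y^b)=0\quad(b\text{ odd}).$$
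This map does not lower weights, because $y^2$ has weight four and $P,P_0$ have order at least five.

Let $\xi\in\mathfrak u$. By (3), $\xi M_F$ is congruent to a series in the elements $\operatorname{tr}(x^ay^b(y^2+P))$, where $a+b$ is congruent to 1 modulo 3 and $(a,b)\ne(1,0)$. Their images under $\Theta$ are as follows.

- If $b$ is odd, both summands have image zero.
- If $a$ and $b$ are even, the images of the two summands cancel.
- If $a$ is odd and $b=0$, the image is $x^aP$. Here $a\in\{7,13,19,\dots\}$.
- If $a$ is odd and $b=2l>0$, the image is $(-1)^lx^aP_0^{\,l-1}P_1P$. Here $x^aP_0^{\,l-1}$ has order at least five, since $l=1$ forces $a\ge5$.

Consequently
$$\Theta(\xi M_F)\in P\cdot\big(x^7\mathbb C[[x^6]]+x^{3s+4}\mathbb C[[x^3]]\big),$$
where the second summand is omitted if $s=\infty$. Every non-zero series on the right has order in $3D(F)$. If $\operatorname{in}(\xi M_F)=\operatorname{tr}(x^{3k})$, then $\Theta(\xi M_F)$ has order $3k$. Hence $k\in D(F)$. ∎

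**End of the proof of Theorem 2.** By Lemma 2.1(a) and Proposition 4.3, the set $D(F)$ depends only on the $U$-orbit of $M_F$. By Lemma 2.1(d), the orbit contains some $M_{\tilde F}$ in which $\tilde F$ has no exponent in $D(F)=D(\tilde F)$. Thus $\tilde F$ is reduced. By Lemma 2.1(b), it is the only reduced series for this orbit.

Let $\varphi$ be a right equivalence between two potentials $M_F$ and $M_{\tilde F}$ with reduced series. Its linear part preserves the lines $\mathbb Cy_i$, and its other terms have length at least four. Thus $\varphi$ is filtered, and $\varphi=\psi\varphi_0$.

The weight-preserving map $\varphi_0$ rescales arrows and fixes $xy^2$. So it replaces $F(u)$ by some $F(\lambda u)$, which is again reduced. Hence $\tilde F(u)=F(\lambda u)$. Every $\lambda$ occurs, by taking $x\mapsto\mu x$ and $y\mapsto\mu^{-1/2}y$ with $\mu^3=\lambda$. Rescaling $y$ gives $tM_F\sim M_{tF}$, which yields the weak classification.

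In case 1 the Jacobian algebra is tame, because the Jacobian algebra of the cubic part $T$ is gentle [GLS, §§6.3, 9.6.2].

In case 2 the Jacobian algebra is $A/(xy+yx,\,y^2+P)$, which surjects onto $\Lambda=A/(xy+yx,\,y^2,\,x^5)$. In [GLS, §9.6.3], wildness for the potential $xy^2$ is proved by exhibiting a wild convex subcategory of a $\mathbb Z^2$-covering. At most four $x$-arrows occur in any path of that subcategory. It is therefore also a convex subcategory of the covering of $\Lambda$. So $\Lambda$ is wild [GLS, §9.10], and so is the Jacobian algebra. ∎

Brown and Wemyss [BW] showed that Jacobi algebras of potentials $xy^2+f(x)$ on the two-loop quiver have no continuous parameters. The same holds here, although the potentials do have continuous parameters.

**Proposition 4.4.** *Up to isomorphism, $\mathcal P(T_1,M_F)$ depends only on the orders of the even and odd parts of $F$.*

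*Proof.* Let $F,\tilde F$ have the same two orders, with associated series $P,\tilde P$. The series $xv$, with $v$ a unit of $\mathbb C[[x^6]]$, form a group under composition.

If both parts are non-zero, then $P_0/P_1=(xv)^m$ and $\tilde P_0/\tilde P_1=(x\tilde v)^m$ for such units $v,\tilde v$ and the same odd integer $m$. So some substitution $x\mapsto xk$ from this group takes the first ratio to the second. If one part is zero, put $k=1$.

In either case $P(xk)=l^2\tilde P$ for a unit $l\in\mathbb C[[x^6]]$. Since $x^6$ is central in $A/(xy+yx)$, the rule $x\mapsto xk$, $y\mapsto yl$ defines an automorphism of that algebra. It sends $y^2+P$ to $l^2(y^2+\tilde P)$. ∎

## 5. The quiver $X_7$

Every cycle passes through the vertex 0. So potentials are series of cyclic words in the free generators $B_i,\Delta_i$ of $R=e_0Ae_0$. In this section write $x,y,z$ for $\Delta_1,\Delta_2,\Delta_3$. Put $s=x+y+z$ and $s_i=s-\Delta_i$.

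### 5.1. The initial form

**Lemma 5.1.** *Every non-degenerate potential is right equivalent to $W_0+h$, where $h$ is a series of words of length at least three in $x,y,z$.*

*Proof.* The cubic part is $\sum(b_iB_i+d_i\Delta_i)$. If $b_i=d_i=0$ for some $i$, then mutation at 0 leaves a 2-cycle through $[\gamma_i\alpha_i]$. So a change of basis in each $\langle\beta_i,\delta_i\rangle$ makes the cubic part $\sum B_i$.

Apply Lemma 2.1(c),(d) with all weights equal to one. Since $J(\sum B_i)$ contains $\alpha_i\beta_i$ and $\gamma_i\alpha_i$, we reach a potential $\sum B_i+f$. Here $f$ involves only cyclic words of length at least two in $x,y,z$ with no two cyclically adjacent letters equal.

The premutation at 0 is
$$\sum_i[\gamma_i\alpha_i](\beta_i+\alpha_i^*\gamma_i^*)+\sum_{i\ne j}[\gamma_i\alpha_j]\alpha_j^*\gamma_i^*+[f].$$
The term $[f]$ involves neither $\beta_i$ nor $[\gamma_i\alpha_i]$. Thus $\beta_i\mapsto\beta_i-\alpha_i^*\gamma_i^*$ splits off the first sum as the trivial part.

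In the reduced quiver, the full subquiver on $i',i'',j',j''$ is the 4-cycle $\delta_i[\gamma_i\alpha_j]\delta_j[\gamma_j\alpha_i]$. By (F2), the coefficient $c_{ij}$ of $\Delta_i\Delta_j$ in $f$ is non-zero. Now rescale the $\delta_i$ by scalars $t_i$ solving the three equations $t_it_jc_{ij}=1$. ∎

From now on give $\beta_i$ weight 4 and all other arrows weight 1. Weights of parallel paths are congruent modulo 3. We call one third of the weight of a cycle its *degree*, so $\deg\Delta_i=1$ and $\deg B_i=2$. The potential $W_0$ is homogeneous of degree two, and elements of $\mathfrak u$ raise degree by at least one.

### 5.2. The tangent space

Let $\mathcal T=\operatorname{tr}J(W_0)$. Define a linear form $\omega$ on potentials of degree four as follows. First substitute $B_i\mapsto-\Delta_is_i$. Then, for $\{a,b,c\}=\{x,y,z\}$, put
$$\omega(abab)=1,\qquad \omega(abac)=-1,$$
and let $\omega$ vanish on cyclic words with two equal adjacent letters.

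**Lemma 5.2.** *The space $\mathcal T$ contains all potentials of degree three and all potentials of degree at least five. Its degree four part is $\ker\omega$.*

*Proof.* The cyclic derivatives of $W_0$ with respect to $\alpha_i,\gamma_i,\beta_i,\delta_i$ are, in this order,
$$\beta_i\gamma_i+\delta_i\gamma_is_i,\qquad \alpha_i\beta_i+s_i\alpha_i\delta_i,\qquad \gamma_i\alpha_i,\qquad \gamma_is_i\alpha_i .$$
The paths parallel to $\alpha_i$ are the $w\alpha_i$, and those parallel to $\gamma_i$ are the $\gamma_iw$, where $w$ is a word in $R$. The paths parallel to $\beta_i$ and $\delta_i$ are $\varepsilon$ and $\varepsilon\gamma_iw\alpha_i\varepsilon'$, with $\varepsilon,\varepsilon'\in\{\beta_i,\delta_i\}$. Therefore
$$\mathcal T=\operatorname{tr}\mathfrak a+\sum_i\langle B_i,\ \Delta_i,\ B_is_i,\ \Delta_is_i\rangle,\tag{4}$$
where $\mathfrak a\subset R$ is the closed ideal generated by
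$$B_i+\Delta_is_i,\qquad B_i+s_i\Delta_i,\qquad vv',\qquad vs_iv'\qquad(v,v'\in\{B_i,\Delta_i\}).$$
Eliminating the $B_i$ gives
$$H:=R/\mathfrak a=\mathbb C\langle\!\langle x,y,z\rangle\!\rangle\big/\big(x^2,\ y^2,\ z^2,\ [s,x],\ [s,y],\ [s,z]\big).$$
The extra elements in (4) have degree at most three. So in degrees at least four, $\mathrm{Pot}/\mathcal T$ agrees with $H/[H,H]$.

*Degree three.* The quotient $\mathrm{Pot}/\mathcal T$ is spanned by $xyz$ and $xzy$. The element $\operatorname{tr}([x,y+z]y)\in\mathcal T$ identifies them. The element $B_1s_1\in\mathcal T$ is congruent to $-x(y+z)^2$, so $xyz+xzy\in\mathcal T$. Hence both words lie in $\mathcal T$.

*Degree four.* In $H$ we have $a(b+c)a=0$ for $\{a,b,c\}=\{x,y,z\}$. Modulo commutators this gives $abab=-abac=acac$. So the quotient is spanned by $xyxy$.

It remains to check that $\omega$ vanishes on $\mathcal T$. By symmetry it suffices to show that
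$$\omega\big(x(y+z)w\big)=\omega\big(xw(y+z)\big)$$
for every word $w$ of length two in $x,y,z$. Both sides are $-1$ for $w=yz$ and $w=zy$. Both sides are $0$ for the other seven words.

*Degree at least five.* We show that $H$ vanishes in degree five. Substituting $z=s-x-y$ into $z^2=0$ gives
$$xy+yx=2s(x+y)-s^2.\tag{5}$$
Thus $H$ is spanned over $\mathbb C[[s]]$ by $1,x,y,xy$. The left side of (5) commutes with $x$, so $s(xy-yx)=0$. Multiplying (5) by $s$ now gives
$$2sxy=2s^2(x+y)-s^3 .$$
Multiply this by $x$ on the left, and separately by $y$ on the right. We obtain $s^3x=2s^2xy=s^3y$. By symmetry these also equal $s^3z$, so $s^4=3s^3x=3s^3y$. It follows that $s^3xy$, $s^4x$, $s^4y$ and $s^5$ all vanish. ∎

### 5.3. Right equivalence classes

Put $V_b=W_0+b\,xyxy$.

**Lemma 5.3.** *Every potential with initial form $W_0$ lies in the $U$-orbit of some $V_b$. If the potential is $W_0+h_4+(\text{higher degree})$ with $h_4$ of degree four, then $b=\omega(h_4)$. Moreover, $V_b\sim V_{b'}$ only if $b=b'$.*

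*Proof.* The first statement follows from Lemma 5.2 and Lemma 2.1(c),(d).

For $\xi\in\mathfrak u$, the potentials $\xi V_b$ and $\xi W_0$ agree up to degree four. So the degree four part of $L(V_b)$ lies in $\ker\omega$. Lemma 2.1(b) then gives $\omega(h_4-b\,xyxy)=0$, which is the second statement.

Suppose $\varphi V_b=V_{b'}$. The linear part of $\varphi$ fixes $\sum B_i$, so $\delta_i$ does not occur as a term of $\varphi(\beta_i)$. Every other path parallel to $\beta_i$ has weight at least four. Thus $\varphi$ is filtered, and $\varphi=\psi\varphi_0$ with $\varphi_0W_0=W_0$.

The map $\varphi_0$ rescales $\alpha_i,\gamma_i,\delta_i$. It therefore sends $\Delta_i$ to a multiple $t_i\Delta_i$, and it sends $B_i$ into $\langle B_i,\Delta_i^2\rangle$. Comparing coefficients of $xy$ gives $t_1t_2=1$. So $\varphi_0V_b=V_b$, and the second statement gives $b=b'$. ∎

**Lemma 5.4.** *We have $W_c\sim V_{c^2/4}$.*

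*Proof.* Define a derivation $\xi$, raising degree by one, by
$$\xi(\alpha_1)=z\alpha_1,\qquad \xi(\gamma_1)=\gamma_1y,\qquad \xi(\delta_1)=-\beta_1,\qquad \xi(\beta_i)=-\delta_i\gamma_i\,x\,\alpha_i\delta_i\quad(i=2,3),$$
and by zero on the other arrows. Then $\xi y=\xi z=0$, and
$$\xi x=zx+xy-B_1,\qquad \xi B_1=zB_1+B_1y,\qquad \xi B_2=-yxy,\qquad \xi B_3=-zxz .$$
Hence
$$\xi W_0=\operatorname{tr}\big(B_1(y+z)-yxy-zxz+(zx+xy-B_1)(y+z)\big)=2\,xyz .$$
It follows that
$$\exp(-\tfrac c2\xi)\,W_c=W_0-\tfrac{c^2}4\,\xi(xyz)+(\text{degree}\ge5).$$
Finally,
$$\omega(\xi(xyz))=\omega\big((zx+xy+x(y+z))\,yz\big)=\omega(xzyz)=-1.$$
Now apply Lemma 5.3. ∎

Lemmas 5.1, 5.3 and 5.4 prove the first sentence of Theorem 3. Rescaling $\beta_i$ by $t^{-1}$ and $\delta_i$ by $t^{-1/2}$ gives $tW_c\sim W_{c/\sqrt t}$. So there are exactly two weak classes, given by $c=0$ and $c\ne0$.

### 5.4. The two Jacobian algebras

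Write $J_b=J(V_b)$ and $r_a=\partial_aW_0$. Suppose $A/J_0\cong A/J_b$. We show that $b=0$, which finishes the proof of Theorem 3.

The algebra $A/J_0$ is finite-dimensional [L2, Theorem 2]. After composing with an inner automorphism, the isomorphism permutes the vertices. It then lifts to a vertex-permuting automorphism $\varphi$ of $A$ with $\varphi J_0=J_b$. The permutation comes from a permutation of the indices $1,2,3$, and these preserve $W_0$. So we may assume that $\varphi$ fixes the vertices.

Modulo $\mathfrak m^3$, both ideals are spanned by the paths $\alpha_i\beta_i$, $\beta_i\gamma_i$, $\gamma_i\alpha_i$. Hence $\delta_i$ is not a term of $\varphi(\beta_i)$. So $\varphi$ is filtered, and $\varphi=\psi\varphi_0$.

The ideal of initial forms of $J_b$ is $\varphi_0J_0$. It contains each $r_a$, so it contains $J_0$. Comparing dimensions in each weight gives
$$\operatorname{in}J_b=\varphi_0J_0=J_0,\qquad \psi J_0=J_b .$$

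Write $\psi=\exp(\xi_1+\xi_2+\cdots)$, where $\xi_k$ raises weight by $3k$. Since $\psi(r_a)-\partial_aV_b\in J_b$, its lowest possible component $\xi_1(r_a)$ lies in $J_0$. Thus $\exp(\xi_1)$ preserves $J_0$. Replacing $\psi$ by $\psi\exp(-\xi_1)$, we may assume $\xi_1=0$. The same argument then gives
$$\xi_2(r_a)-b\,\partial_a(xyxy)\in J_0.\tag{6}$$

Euler's identity gives
$$\sum_a\operatorname{wt}(a)\operatorname{tr}(a\,r_a)=6W_0,\qquad \sum_a\operatorname{wt}(a)\operatorname{tr}\big(a\,\partial_a(xyxy)\big)=12\,xyxy .$$
Applying $\xi_2$ to the first identity, we get
$$\sum_a\operatorname{wt}(a)\operatorname{tr}\big(a\,\xi_2(r_a)\big)=6\,\xi_2W_0-\sum_a\operatorname{wt}(a)\operatorname{tr}\big(\xi_2(a)\,r_a\big)\in\mathcal T .$$
Now multiply (6) by $\operatorname{wt}(a)\,a$, take traces and sum over $a$. This yields $12b\,xyxy\in\mathcal T$. By Lemma 5.2, $b=0$. ∎

## 6. Arbitrary potentials

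We prove Theorem 5 by the semicontinuity method of Geiss [Ge]; see also [CB, §5].

Let $\operatorname{mod}(W,d,k)$ be the variety of $\mathcal P(Q,W)$-module structures on $\mathbb C^d$ whose endomorphism algebra has dimension at least $k$. The geometric tameness criterion in those references says that the algebra is tame if and only if
$$\dim\operatorname{mod}(W,d,k)\le d+d^2-k\qquad\text{for all }d\ge1\text{ and }1\le k\le d^2.\tag{7}$$
It is stated there for finite-dimensional algebras. It applies here because $d$-dimensional modules are killed by $\mathfrak m^d$, and $\mathcal P(Q,W)$ is tame exactly when all its truncations are [GLS, §6.3].

Fix $d$ and $k$. The variety in (7) depends only on the truncation of $W$ in the finite-dimensional space $X$ of potentials of length at most $d$. We claim that its dimension is upper semicontinuous on $X$.

Let $E$ be the free $A/\mathfrak m^d$-module of rank $d$. Let $Y$ be the projective variety of submodules of $E$ of codimension $d$. Consider the pairs $(W,N)\in X\times Y$ such that all $\partial_aW$ annihilate $E/N$ and $\dim\operatorname{End}(E/N)\ge k$. They form a closed subset $Z$. Since $Z\to X$ is proper, the dimension of the fibre $Z_W$ is upper semicontinuous in $W$.

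Now consider the pairs consisting of a point of $\operatorname{mod}(W,d,k)$ and a generating $d$-tuple of that module. They form a variety of dimension $\dim\operatorname{mod}(W,d,k)+d^2$. This variety is a principal $\mathrm{GL}_d$-bundle over $Z_W$. Thus $\dim Z_W=\dim\operatorname{mod}(W,d,k)$, which proves the claim.

Suppose some potential on $Q$ has a tame Jacobian algebra. By the claim, each inequality in (7) holds outside the zero set of a non-zero polynomial in the coefficients of $W$. By [DWZ, Corollary 7.4], non-degeneracy holds outside the zero sets of countably many non-zero polynomials.

The coefficients of all these polynomials generate a countable subfield of $\mathbb C$. Choose the coefficients of $W$ algebraically independent over that subfield. Then $W$ is non-degenerate and $\mathcal P(Q,W)$ is tame.

By [GLS, Theorem 1.2], this is impossible for the quivers in Theorem 5. By the tame–wild dichotomy [GLS, §2.3], all their Jacobian algebras are wild. Every other quiver has a tame Jacobian algebra, again by [GLS, Theorem 1.2]. ∎
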